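\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Q{{\mathbb{Q}}}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\P{{\mathbb{P}}}
\def\F{{\mathbb{F}}}
\def\O{{\mathcal{O}}}
\def\eorb{e_{\mathrm{orb}}}

\begin{document}

\title{Linear bounds for the number of singularities in symplectic 4-orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the number of singular points of a canonically polarized symplectic 4-orbifold by an explicit linear function of its Betti numbers and $K^2$. The singularities are arbitrary isolated quotient singularities, and there is no assumption on the fundamental group. When $b^+=1$, we obtain a bound for every symplectic form with $K^2>0$ and $K\cdot[\omega]>0$. It follows that the number of disjoint Lagrangian pinwheels in a canonically polarized symplectic 4-manifold is at most linear in $b^+$, which is the optimal order of growth. The proof also applies to log terminal surfaces in any characteristic. Finally, we answer in the negative a question of Jo and Park on the case $K\cdot[\omega]\leq 0$.
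\end{abstract}

\maketitle

\section{Introduction} \label{intro}

The orbifold Bogomolov--Miyaoka--Yau inequality \cite{Mi84,KNS89} says that a complex projective surface $W$ with quotient singularities and nef canonical class satisfies
\begin{equation} \label{BMY}
K_W^2\leq 3\,\eorb(W),\qquad \text{where}\quad \eorb(W)=e(W)-\sum_{p}\Big(1-\frac{1}{|G_p|}\Big)
\end{equation}
and $G_p$ is the local fundamental group at $p$. Each singular point lowers $\eorb$ by at least $1/2$, so \eqref{BMY} gives a linear bound for the number of singular points. This is one of its main uses; see e.g. \cite{KM99,K08,LX21}. Koll\'ar \cite{K08} asked to what extent such bounds are topological. He observed that for smooth orbifolds there is no bound without a hypothesis on $H_1$, because one may take connected sums with rational homology balls. Jo and Park \cite[Question 1.3]{JP26a} asked whether \eqref{BMY} holds for symplectic 4-orbifolds with $K_W^2\geq 0$ and $K_W\cdot[\omega]\geq 0$. The known proofs of \eqref{BMY} need an integrable complex structure, and so they say nothing even about the following part of the problem. \textit{Is there a linear bound for the number of singular points of a symplectic 4-orbifold of general type?}

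Bounds are known in a few other situations. Jo and Park proved that there are at most $48$ singular points when $K_W=0$ \cite{JP26a}, and at most five on a symplectic rational homology projective plane with only rational double points \cite{JP26b}. A symplectic orbifold with Wahl singularities $\frac{1}{p^2}(1,pq-1)$ corresponds to a collection of disjoint Lagrangian pinwheels in a symplectic manifold. In this language, Evans and Smith proved that $\C\P^2$ contains at most three disjoint pinwheels \cite{ES18}. They also showed that each pinwheel in a manifold with $[\omega]=K$ and $b^+>1$ has length at most $4K^2+7$ \cite{ES20}. We know of no earlier linear bound for the number of singular points in general type, even for Wahl singularities.

In this paper $(W,\omega)$ is a closed connected symplectic 4-orbifold with isolated singularities, and $l$ is the number of its singular points. The Betti numbers $b_1$, $b^+$, $b^-$ are those of the underlying space of $W$. We call $W$ \textit{canonically polarized} if $[\omega]=K_W$. This is the symplectic counterpart of having an ample canonical class.

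\begin{theorem}[Theorem~\ref{main}] \label{main intro}
Let $W$ be canonically polarized. If its minimal resolution is not rational, for instance if $b^+>1$, then
$$l\leq b^-+25b^+-20b_1+68K_W^2+20.$$
If its minimal resolution is rational, then $l\leq b^-+816K_W^2+8613$.
\end{theorem}

\begin{remark}
The coefficient of $b^-$ is $1$. Hence $\eorb(W)\geq e(W)-l$ is bounded below in terms of $K_W^2$ and $b^+$ alone. In the first case we get
$$\eorb(W)\geq -68K_W^2-24b^+-18.$$
The bound for $l$ which comes from \eqref{BMY} has coefficient $2$ in front of $b^-$.
\end{remark}

For $b^+=1$ we do not need the polarization. The hypotheses of Jo and Park, with strict inequalities, are enough.

\begin{theorem}[Theorem~\ref{main2}] \label{main2 intro}
Assume that $b^+=1$, $K_W^2>0$, and $K_W\cdot[\omega]>0$. Then
$$l\leq 2b^-+540\,\frac{(K_W\cdot[\omega])^2}{[\omega]^2}+5733.$$
\end{theorem}

For Wahl singularities, the Betti numbers determine $K_W^2$, and so Theorem~\ref{main intro} becomes a topological bound.

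\begin{corollary}[Corollary~\ref{pinwheels}]
A closed symplectic 4-manifold with $[\omega]=K$ contains at most $365b^++292$ disjoint Lagrangian pinwheels if $b^+>1$, and fewer than $16000$ if $b^+=1$.
\end{corollary}

Example~\ref{product} shows that linear growth does occur. We have not tried to optimize the constants.

Let us describe the proof. Let $X\to W$ be the minimal resolution, with exceptional divisor $C$. We contract $(-1)$-classes $E_i$ in $X$ to reach a smaller model $S$, and we follow the intersections of the $E_i$ with $C$. This kind of bookkeeping was used to bound lengths of T-singularities by Rana \cite{R17}, Rana and Urz\'ua \cite{RU19}, Figueroa, Rana and Urz\'ua \cite{FRU23}, and Evans and Smith \cite{ES20}. We only contract classes of small degree. This amounts to running a minimal model program with a smaller boundary, as in Alexeev's proof of boundedness \cite{A94,AM04}. All contractions are performed in the intersection lattice (Section~\ref{prel}), so we never have to blow down an almost complex structure.

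In Section~\ref{s3} we bound the rank of $S$ and the total degree of the $E_i$. In Section~\ref{s4} we treat the components of $C$ which survive in $S$. Few of them have large degree. The others have negative square and a $3$-colorable intersection graph, so the rank of $S$ bounds their number. In Section~\ref{s5} we count the singular points whose exceptional curves are all contracted, and we prove the two theorems.

Section~\ref{s6} contains applications and examples, including a version of Theorem~\ref{main intro} for projective surfaces in any characteristic. Jo and Park also asked whether $K_W^2\geq 0$ and $K_W\cdot[\omega]\leq 0$ imply $\eorb(W)\geq 0$ \cite[Question 1.4]{JP26a}. Proposition~\ref{negative} shows that they do not.

\vspace{0.1cm}
We do not prove the inequality \eqref{BMY} itself for symplectic orbifolds; that would include the symplectic Bogomolov--Miyaoka--Yau conjecture for manifolds. Nor can our method remove $K_W^2$ from Theorem~\ref{main intro}, since the proof works in positive characteristic, where that term is necessary (Example~\ref{plane}).

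\tableofcontents

\section{Preliminaries} \label{prel}

By the equivariant Darboux theorem, each singular point of $W$ has a neighborhood which is a ball in $\C^2/G$ with the standard symplectic form, where $G\subset U(2)$. Choose a compatible almost complex structure which is standard on these balls. Taking the minimal resolution of each $\C^2/G$, we obtain an almost complex manifold $(X,J)$ and a map $\phi\colon X\to W$. Its exceptional divisor $C=\sum_{j=1}^R C_j$ is a negative definite union of $l$ trees of spheres with $C_j^2\leq -2$. We identify $H_2(X,\R)$ with $H^2(X,\R)$ and write $K=K_X$. Then
$$L:=\phi^*K_W=K+B,$$
where $B$ is a combination of the $C_j$ with rational coefficients in $[0,1)$. We have $b_1(X)=b_1$, $b^+(X)=b^+$, and $b^-(X)=b^-+R$.

On each ball, replace the potential $|z|^2$ by a convex nondecreasing function of $|z|^2$ which is constant near the origin and unchanged near the boundary. This produces a smooth semipositive form $\omega'$ on $X$ in the class $\phi^*[\omega]$. Let $\eta$ be a closed $(1,1)$-form supported over the balls and positive wherever $\omega'$ degenerates. For small $\epsilon>0$, the form $\Omega=\omega'+\epsilon\eta$ is symplectic and compatible with $J$; cf. \cite[Section 3]{CFM08}.

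A \textit{curve} is the image of a simple $J$-holomorphic map from a closed connected Riemann surface to $X$. Distinct curves intersect nonnegatively, and $g(\Gamma):=1+(\Gamma^2+K\cdot\Gamma)/2$ is a nonnegative integer for every curve $\Gamma$ \cite[Appendix E]{MS12}. A curve $\Gamma\not\subset C$ cannot stay over one of the balls, and so
\begin{equation} \label{area}
[\omega']\cdot\Gamma>0\quad\text{for all } \Gamma\not\subset C.
\end{equation}
A class is \textit{effective} if it is a nonnegative rational combination of curves. It is \textit{nef} if it is nonnegative on every curve. It is \textit{exceptional} if it is represented by an embedded symplectic sphere of square $-1$. We call $X$ \textit{rational} if it is $S^2\times S^2$ or a blow-up of $\C\P^2$.

When $b^+=1$, we put $\mathcal P=\{A: A^2>0,\ A\cdot[\Omega]>0\}$. Two nonzero classes in $\overline{\mathcal P}$ intersect positively, unless they are proportional and have square zero. For $A\in\mathcal P$ and any $A'$, we have the index inequality $A^2A'^2\leq (A\cdot A')^2$.

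The following known results supply all the curves we need.

\begin{proposition} \label{known}
\leavevmode
\begin{itemize}
\item[(i)] If $b^+>1$, then $K$ is effective.
\item[(ii)] If $b^+=1$, then every rational class in $\mathcal P$ is effective.
\item[(iii)] Exceptional classes are effective. If $b^+=1$ and $X$ is neither rational nor a blow-up of an $S^2$-bundle, then $K$ is the sum of an integral class in $\overline{\mathcal P}$ and some exceptional classes.
\item[(iv)] Let $X$ be rational with $b^-(X)=k\geq 3$. Then there are pairwise orthogonal exceptional classes $A_1,\ldots,A_k$. For any such collection, $K=-3H+\sum A_i$, where $H\in\mathcal P$ is an integral class of square $1$ orthogonal to the $A_i$. The classes $H-A_i-A_j$ with $i\neq j$ are exceptional. Every point of $X$ lies on a curve $M$ such that $H-A_1-M$ is effective.
\end{itemize}
\end{proposition}

\begin{proof}
Part (i) is due to Taubes \cite{T96}. Part (ii) follows from \cite{T96} and the wall crossing formula, applied to a large multiple of the class; see \cite[Sections 3 and 4]{LL01}. The second statement in (iii) is Liu's theorem \cite{L96}, applied to the minimal model of $X$. For the rest, see \cite{Mc90} and \cite[Chapters 7 and 9]{MS12}. In particular, the last statement in (iv) holds because the Gromov--Witten invariant of spheres of class $H-A_1$ through a point is $1$.
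\end{proof}

We now introduce our substitute for blowing down.

\begin{definition} \label{model}
A \textit{model} $Z$ is a sequence of distinct curves $\Theta_1,\ldots,\Theta_r$, said to be \textit{contracted in $Z$}, together with classes $E_1,\ldots,E_r$, built as follows. For any class $A$, write
$$A_Z=A+\sum_{i=1}^r(A\cdot E_i)E_i.$$
The empty sequence is a model, denoted by $X$. If $Z$ is a model and $\Theta$ is a curve with $\Theta_Z^2=K_Z\cdot\Theta_Z=-1$, then we \textit{contract} $\Theta$ by appending $\Theta_{r+1}=\Theta$ and $E_{r+1}=\Theta_Z$.
\end{definition}

The $E_i$ are pairwise orthogonal integral classes with $E_i^2=K\cdot E_i=-1$, and $A\mapsto A_Z$ is the projection onto their orthogonal complement. In particular, $K_Z=K-\sum E_i$, and contracted curves project to zero. Any sequence of contractions stops after at most $b^-(X)$ steps. By definition,
\begin{equation} \label{Ei}
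E_i=\Theta_i+\sum_{a<i}(\Theta_i\cdot E_a)E_a.
\end{equation}
Put $g_Z(\Gamma)=1+(\Gamma_Z^2+K_Z\cdot\Gamma_Z)/2$.

\begin{lemma} \label{basic}
Let $\Gamma\neq\Gamma'$ be curves which are not contracted in $Z$.
\begin{itemize}
\item[(i)] We have $\Gamma\cdot E_i\geq 0$ for all $i$, and
$\Gamma_Z\cdot\Gamma'_Z=\Gamma\cdot\Gamma'+\sum_i(\Gamma\cdot E_i)(\Gamma'\cdot E_i)\geq 0$.
\item[(ii)] We have $g_Z(\Gamma)=g(\Gamma)+\sum_i\binom{\Gamma\cdot E_i}{2}\geq 0$. So $\Gamma$ can be contracted whenever $\Gamma_Z^2<0$ and $K_Z\cdot\Gamma_Z<0$.
\item[(iii)] The $E_i$ are effective, and $\Gamma_Z\cdot[\Omega]>0$. If $A$ is nef, then $A_Z$ is nef.
\item[(iv)] If $A$ is effective and $A_Z\cdot\Gamma_Z<0$, then $\Gamma_Z^2<0$.
\end{itemize}
\end{lemma}

\begin{proof}
The two identities are direct computations. When we contract $\Theta\neq\Gamma$, we have $\Gamma\cdot E_{r+1}=\Gamma_Z\cdot\Theta_Z$. So (i) follows by induction, and (ii) follows from $g(\Gamma)\geq0$. By \eqref{Ei} and induction, the $E_i$ are effective. Hence $\Gamma_Z-\Gamma$ is effective. Since $A_Z\cdot\Gamma=A\cdot\Gamma_Z$, this gives (iii). Part (iv) follows from (i).
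\end{proof}

The next lemma is the numerical form of the fact that an exceptional divisor has no triple points.

\begin{lemma} \label{two}
For each $a$, there are at most two indices $i>a$ with $\Theta_i\cdot E_a>0$.
\end{lemma}

\begin{proof}
A curve has $g_Z=0$ at the moment it is contracted. So Lemma~\ref{basic}(ii) gives $\Theta_i\cdot E_c\leq 1$ whenever $c<i$. Suppose that $\Theta_i,\Theta_{i'},\Theta_{i''}$ are positive on $E_a$, with $a<i<i'<i''$. By \eqref{Ei}, both $\Theta_{i'}$ and $\Theta_{i''}$ are positive on $E_i$. Then $E_a$ and $E_i$ both occur in the expression \eqref{Ei} for $E_{i'}$, and so $\Theta_{i''}\cdot E_{i'}\geq 2$, a contradiction.
\end{proof}

\section{The set-up and first estimates} \label{s3}

Until the end of Section~\ref{s5}, we assume one of the following:
\begin{itemize}
\item[(I)] $[\omega]=K_W$.
\item[(II)] $b^+=1$, $K_W^2>0$, and $K_W\cdot[\omega]>0$.
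\end{itemize}
In both cases, $L\in\mathcal P$ if $b^+=1$. If $X$ is rational, we also assume that $b^-(X)\geq3$, since otherwise $l\leq 2$ and there is nothing to prove.

\begin{proposition} \label{Y}
There are an effective nef class $P$ with $v:=P^2=P\cdot K>0$, and a model $Y$ with $P_Y=P$, which have the following properties. Here $j$ runs over the components of $C$ not contracted in $Y$.
\begin{itemize}
\item[(i)] We have $P=K_Y+\sum_j d_j(C_j)_Y$ with $0\leq d_j<1$, and $P\cdot C_j=0$.
\item[(ii)] We have $g_Y(C_j)=0$ and $e_j:=-(C_j)_Y^2\geq 2$. Every nonempty sum of classes $(C_j)_Y$ has negative square.
\item[(iii)] If $\Gamma$ is a curve with $K_Y\cdot\Gamma_Y<0$, then $P\cdot\Gamma>0$.
\end{itemize}
In case {\rm (I)}, we have $Y=X$ and $v=K_W^2$. In case {\rm (II)}, we have $v\leq (K_W\cdot[\omega])^2/[\omega]^2$.
\end{proposition}

\begin{proof}
\textbf{(Case I):} Take $P=L=K+B$ and $Y=X$. Then $P$ is effective by Proposition~\ref{known}(i) or (ii). It is nef and satisfies (iii) by \eqref{area}, because $K\cdot C_j\geq 0$. The rest is clear.

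\textbf{(Case II):} For a curve $\Gamma\not\subset C$, let $\Gamma^*$ be its projection orthogonal to all $C_j$. As $C$ is negative definite, $\Gamma^*-\Gamma$ is a nonnegative combination of the $C_j$. So $\Gamma^*\cdot\Gamma'^*\geq 0$ for $\Gamma\neq\Gamma'$. By Proposition~\ref{known}(ii), $L$ is a nonnegative rational combination of finitely many $\Gamma^*$.

Zariski decomposition exists for any symmetric bilinear form which is nonnegative on pairs of distinct basis vectors \cite{BCK12}. Thus $L=P+N$, where $P$ and $N$ are nonnegative rational combinations of these $\Gamma^*$, the class $P$ is nonnegative on all of them and zero on those in $N$, and $N^2\leq 0$. It follows that $P$ is effective and nef, and that $P^2\geq L^2>0$. Write $P=K+\Delta$ with $\Delta=B-N$. We regard $\Delta$ as a combination of curves, all of which are orthogonal to $P$. Hence $P\cdot K=P^2$. Since $[\omega']$ is nef, $0\leq P\cdot[\omega']\leq K_W\cdot[\omega]$, and the index inequality gives the bound for $v$.

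Let $Z$ be a model with $P_Z=P$. Consider a nonzero nonnegative combination of classes $\Gamma_Z$, where the curves $\Gamma$ are not contracted and $P\cdot\Gamma=0$. It is orthogonal to $P$ and positive on $[\Omega]$, so it has negative square. In particular, any curve with $P\cdot\Gamma=0$ and $K_Z\cdot\Gamma_Z<0$ can be contracted, and this keeps $P_Z=P$. Starting from $X$, we do so as long as possible. The resulting model $Y$ satisfies (iii).

Write $\Delta_Y=\Delta^+-\Delta^-$, separating the noncontracted curves according to the sign of their coefficient in $\Delta$. By (iii), $\Delta_Y\cdot\Delta^-=-K_Y\cdot\Delta^-\leq 0$. If $\Delta^-\neq0$, then $\Delta_Y\cdot\Delta^-\geq-(\Delta^-)^2>0$. Therefore $\Delta^-=0$. As $\Delta\leq B$, we obtain (i). Finally,
$$0=P\cdot C_j\geq K_Y\cdot (C_j)_Y+d_j(C_j)_Y^2>2g_Y(C_j)-2.$$
So $g_Y(C_j)=0$, and $e_j-2=K_Y\cdot (C_j)_Y\geq 0$ by (iii).
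\end{proof}

The equation $P\cdot C_j=0$ reads $e_jd_j=e_j-2+\sum_{k\neq j}d_k\,(C_j)_Y\cdot(C_k)_Y$. Therefore
\begin{equation} \label{coeff}
d_j\geq 1-\frac{2}{e_j},\qquad\text{and}\qquad d_j\geq \frac{d_k}{2}\ \text{ if } (C_j)_Y\cdot(C_k)_Y>0.
\end{equation}

Next we estimate how large $t$ can be while $P+tK$ stays effective.

\begin{lemma} \label{nonrational}
If $X$ is not rational, then $P+tK$ is effective for all rational $t\geq 0$.
\end{lemma}

\begin{proof}
For $b^+>1$, this follows from Proposition~\ref{known}(i). Let $b^+=1$. Suppose that $X$ is a blow-up of an $S^2$-bundle over a surface of positive genus, with fiber class $F$. Every sphere is orthogonal to $F$, so $L\cdot F=K\cdot F=-2$. This is impossible, as $L\in\mathcal P$ and $F\in\overline{\mathcal P}$. Hence Proposition~\ref{known}(iii) applies. It shows that $P+tK$ is the sum of a rational class in $\mathcal P$ and an effective class. We conclude by Proposition~\ref{known}(ii).
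\end{proof}

\begin{lemma} \label{rational}
If $X$ is rational, then there is a rational number $a>0$ such that $P+\frac a3K$ is effective and
$$\frac{v}{a^2}\leq v+12,\qquad \frac va\leq v+6.$$
\end{lemma}

\begin{proof}
We begin with the classical Cremona reduction. Among the collections in Proposition~\ref{known}(iv), choose one for which $\lambda=P\cdot H>0$ is smallest. This is possible because $P$ is a rational class. Write $P=\lambda H-\sum\alpha_iA_i$ with $\alpha_1\geq\cdots\geq\alpha_k\geq 0$. Replacing $A_1,A_2,A_3$ by the three classes $H-A_i-A_j$ with $i<j\leq 3$ changes $H$ into $2H-A_1-A_2-A_3$. So $\lambda\geq\alpha_1+\alpha_2+\alpha_3$. Put
$$F=H-A_1,\qquad a=P\cdot F=\lambda-\alpha_1>0.$$
If $3\alpha_1\leq\lambda$, then $P+\frac{\lambda}{3}K=\sum(\frac\lambda3-\alpha_i)A_i$ is effective. Otherwise
$$P+\frac a2K=\frac{3\alpha_1-\lambda}{2}(H-A_1-A_2)+(\alpha_1-\alpha_2)A_2+\sum_{i\geq 3}\Big(\frac a2-\alpha_i\Big)A_i$$
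is effective. As $P$ is effective, so is $P+\frac a3K$ in both cases.

We claim that
\begin{equation} \label{six}
(1-a)v\leq 6a^2.
\end{equation}
A curve of negative square is the only curve in its class, so such curves are countable and do not cover $X$. By Proposition~\ref{known}(iv), there is a curve $M$ with $M^2\geq 0$ and $F-M$ effective. Thus $P\cdot M\leq a$. If $F\cdot M\geq 1$, then $(F+M)^2\geq 2$, and the index inequality gives $2v\leq(2a)^2$. This implies \eqref{six}. Otherwise $F$ is a positive multiple of $M$, and so it is nef. If $F_Y\neq F$, then $F_Y^2\geq 1$ and $P\cdot F_Y=a$. So $v\leq a^2$, which again implies \eqref{six}.

We are left with the case in which $F=F_Y$ is nef. Then
$$\sum_j d_j\,(F\cdot C_j)=P\cdot F-K\cdot F=a+2.$$
As $d_j<1$, the nonnegative integers $F\cdot C_j$ add up to at least $3$. Hence some $j$ has $F\cdot C_j\geq 1$ and $d_j\leq(a+2)/3$. By \eqref{coeff}, $1/e_j\geq(1-a)/6$. The class $F+\frac{1}{e_j}(C_j)_Y$ has square at least $1/e_j$, and its intersection with $P$ is $a$. The index inequality now gives \eqref{six}.

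By \eqref{six}, $v/a^2\leq 6+v/a$. We also have $v/a\leq\frac12(v/a^2+v)$. Together these give the two inequalities in the statement.
\end{proof}

We define two constants:
$$
\begin{array}{lll}
s=\frac14, & V=4v, & \text{if $X$ is not rational};\\[4pt]
s=\min\{\frac14,\frac a6\},\quad & V=(1+2s)v/s^2,\quad & \text{if $X$ is rational}.
\end{array}
$$
In both cases, $P+2sK$ and $P+sK$ are effective. In the rational case, $V$ is either $24v$ or $36v/a^2+12v/a$. So Lemma~\ref{rational} shows that we always have
\begin{equation} \label{V}
V\leq 48v+504.
\end{equation}

We now continue contracting, starting from $Y$. Suppose that $(P+sK)_Z\cdot\Gamma_Z<0$ for some curve $\Gamma$. Then $K_Z\cdot\Gamma_Z<0$ because $P_Z$ is nef, and $\Gamma_Z^2<0$ by Lemma~\ref{basic}(iv). So we can contract $\Gamma$. This process ends with a model $S$ for which $P_S+sK_S$ is nef.

Let $E_1,\ldots,E_m$ be all the classes of the model $S$, and let $I$ be the set of indices which come after $Y$. Put
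$$x_i=P\cdot E_i,\qquad u=\frac1s\sum_{i\in I}x_i,\qquad b_S=b^-(X)-m.$$
Thus $b_S$ is the negative index of the orthogonal complement of the $E_i$. Note that $x_i=0$ for $i\notin I$.

\begin{proposition} \label{S}
We have $0<x_i<s$ for all $i\in I$. Moreover,
$$u\leq V\qquad\text{and}\qquad b_S\leq 4-4b_1+5b^++V-u.$$
\end{proposition}

\begin{proof}
Let $i\in I$. By construction, $x_i-s=(P+sK)\cdot E_i<0$. The class $E_i$ is effective and $K_Y\cdot E_i=-1$. So one of its curves is negative on $K_Y$, and $x_i>0$ by Proposition~\ref{Y}(iii).

Since $K^2=4-4b_1+5b^+-b^-(X)$, we have $b_S=4-4b_1+5b^+-K_S^2$. It therefore remains to prove
\begin{equation} \label{KS}
u\leq V\qquad\text{and}\qquad -K_S^2\leq V-u.
\end{equation}
We have
\begin{equation} \label{PS}
P_S^2=v+\sum x_i^2,\qquad P_S\cdot K_S=v-\sum x_i.
\end{equation}

Suppose that $X$ is not rational. Letting $t\to\infty$ in Lemma~\ref{nonrational}, we see that every nef class is nonnegative on $K$. Hence $P_S\cdot K_S\geq 0$ and $(P_S+sK_S)\cdot K_S\geq 0$. As $V=v/s$, these are the inequalities \eqref{KS}.

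Suppose that $X$ is rational. As $P_S$ is nef and $P+2sK$ is effective,
$$0\leq P_S\cdot(P_S+2sK_S)=(1+2s)v-\sum x_i(2s-x_i)\leq s^2(V-u).$$
As $P_S+sK_S$ is nef and $P+sK$ is effective,
$$0\leq(P_S+sK_S)^2\leq s^2(V-u)+s^2K_S^2.$$
This proves \eqref{KS}.
\end{proof}

\section{The components of $C$ which survive} \label{s4}

We say that a component of $C$ \textit{survives} if it is not contracted in $S$. Let $n$ be the number of surviving components. In this section, $j$ and $k$ run over these components. We write
$$D_j=(C_j)_S,\quad m_{ij}=C_j\cdot E_i,\quad y_j=P_S\cdot D_j,\quad \kappa_j=K_S\cdot D_j,\quad \delta_j=g_S(C_j).$$
By Lemma~\ref{basic} and Proposition~\ref{Y}, we have $m_{ij}\geq 0$ and
\begin{equation} \label{data}
y_j=\sum_{i\in I}m_{ij}x_i,\qquad \kappa_j=e_j-2-\sum_{i\in I}m_{ij},\qquad \delta_j=\sum_{i\in I}\binom{m_{ij}}{2}.
\end{equation}
Since $P_S+sK_S$ is nef,
\begin{equation} \label{nef}
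y_j+s\kappa_j\geq 0.
\end{equation}
Intersecting $P_S=K_S+\sum_k d_kD_k$ with $D_j$, and using $D_j^2=2\delta_j-2-\kappa_j$, we obtain
\begin{equation} \label{degree}
y_j=(1-d_j)\kappa_j+2d_j(\delta_j-1)+\sum_{k\neq j}d_k\,D_j\cdot D_k.
\end{equation}

\begin{lemma} \label{third}
If $y_j>0$, then $d_j\geq 1/3$. Moreover, $\sum_jd_jy_j\leq\frac54su$.
\end{lemma}

\begin{proof}
If $y_j>0$, then $y_j<s\sum_{i\in I} m_{ij}$, because $x_i<s$. By \eqref{data} and \eqref{nef}, we get $e_j>2$. So $d_j\geq1/3$ by \eqref{coeff}. Next, \eqref{PS} gives
$$\sum_jd_jy_j=P_S\cdot(P_S-K_S)=\sum_i x_i(1+x_i)\leq\frac54su.\qedhere$$
\end{proof}

\begin{definition}
A surviving component $C_j$ is \textit{heavy} if $y_j\geq s$, and \textit{light} otherwise.
\end{definition}

\begin{lemma} \label{heavy}
There are at most $\frac{15}{4}u$ heavy components. The sum of $2+\delta_j$ over the heavy components is at most $17u$.
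\end{lemma}

\begin{proof}
Put $w_j=d_jy_j/s$. By Lemma~\ref{third}, $\sum w_j\leq\frac54u$, and $w_j\geq 1/3$ if $C_j$ is heavy. This proves the first statement.

Let $C_j$ be heavy. By \eqref{degree}, \eqref{nef}, and $d_j\geq 1/3$,
$$2d_j(\delta_j-1)\leq y_j-(1-d_j)\kappa_j\leq y_j+\frac{2y_j}{3s}\leq\frac{y_j}{s}.$$
So $\delta_j-1\leq w_j/(2d_j^2)\leq\frac92w_j$, and $2+\delta_j\leq 3+\frac92w_j\leq\frac{27}{2}w_j$. The second statement follows, as $\frac{27}{2}\cdot\frac54<17$.
\end{proof}

\begin{lemma} \label{light}
Let $C_j$ be light. Then $\kappa_j\geq 0$, $\delta_j\leq 1$, and $D_j^2<0$. If $\delta_j=1$, then $D_j\cdot D_k=0$ for all $k\neq j$.
\end{lemma}

\begin{proof}
By \eqref{nef}, the integer $\kappa_j$ is greater than $-1$. If $\delta_j=0$, then $D_j^2=-2-\kappa_j<0$.

Assume that $\delta_j\geq 1$. Then $m_{ij}\geq2$ for some $i\in I$. By \eqref{data}, $y_j>0$ and $e_j\geq 4$, and so $d_j\geq1/2$. All the terms on the right of \eqref{degree} are nonnegative, and their sum is less than $1/4$. Hence $\delta_j=1$, and $d_k<1/4$ for every $k\neq j$ with $D_j\cdot D_k>0$.

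Suppose that there is such a $k$. Then either $(C_j)_Y\cdot(C_k)_Y>0$, or $m_{ij}m_{ik}>0$ for some $i\in I$. In the first case, $d_k\geq d_j/2\geq1/4$ by \eqref{coeff}. In the second, $y_k>0$, and so $d_k\geq 1/3$. Both are contradictions.

Now \eqref{degree} says that $(1-d_j)\kappa_j=y_j>0$. Therefore $D_j^2=-\kappa_j<0$.
\end{proof}

\begin{lemma} \label{color}
The light components can be divided into three sets, in each of which the classes $D_j$ are pairwise orthogonal.
\end{lemma}

\begin{proof}
Consider the graph whose vertices are the light components, with an edge between $j\neq k$ when $D_j\cdot D_k>0$. We show that every nonempty set $T$ of vertices contains a vertex with at most two neighbors in $T$. A coloring with three colors then exists by induction on the number of vertices.

By \eqref{degree} and Lemma~\ref{light}, every light $C_j$ satisfies
\begin{equation} \label{neighbors}
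\sum_{k\neq j}d_k\,D_j\cdot D_k\leq 2d_j+y_j.
\end{equation}

\textbf{(Case 1):} All $j\in T$ have $d_j>0$. Choose $j\in T$ with $d_j$ minimal. By Lemma~\ref{third}, either $y_j=0$ or $y_j<\frac14<d_j$. So the right side of \eqref{neighbors} is less than $3d_j$, and $j$ has at most two neighbors in $T$.

\textbf{(Case 2):} The set $T_0=\{j\in T: d_j=0\}$ is nonempty. For $j\in T_0$, we have $e_j=2$ by \eqref{coeff}, and $y_j=0$ by Lemma~\ref{third}. So $D_j=(C_j)_Y$. By \eqref{neighbors}, all neighbors of $j$ in $T$ belong to $T_0$. The sum of the $D_j$ along a cycle in $T_0$ would have nonnegative square, contrary to Proposition~\ref{Y}(ii). Hence $T_0$ spans a forest, and one of its vertices has at most one neighbor in $T$.
\end{proof}

\begin{proposition} \label{survive}
We have
$$n\leq 3b_S+\frac{15}{4}u\qquad\text{and}\qquad 2n+\sum_j\delta_j\leq 6b_S+17u.$$
\end{proposition}

\begin{proof}
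Let $n_0$ and $n_1$ be the numbers of light components with $\delta_j=0$ and $\delta_j=1$. By Lemmas~\ref{light} and~\ref{color}, there are at least $n_0/3+n_1$ pairwise orthogonal classes $D_j$ of negative square. They are orthogonal to all $E_i$, so $n_0+3n_1\leq 3b_S$. Hence $n_0+n_1\leq 3b_S$ and $2n_0+3n_1\leq 6b_S$. Now add the bounds in Lemma~\ref{heavy}.
\end{proof}

\section{Contracted singularities and the global bounds} \label{s5}

Let $c$ be the number of connected components of $C$ which contain no surviving curve. Then $l\leq n+c$. We call a step $i\in\{1,\ldots,m\}$ \textit{free} if $\Theta_i\not\subset C$, and we let $f$ be the number of free steps. Since $m=f+R-n$ and $b^-+R=b^-(X)=b_S+m$, we have
\begin{equation} \label{f}
f=b^-+n-b_S.
\end{equation}

\begin{lemma} \label{rough}
We have $c\leq 2f$.
\end{lemma}

\begin{proof}
Let $T$ be a connected component of $C$ with no surviving curve. Let $a$ be the first index such that $E_a$ has nonzero intersection with a curve of $T$. This exists because $\Theta_i\cdot E_i=-1$. Before step $a$, the classes of the curves of $T$ are unchanged and have square at most $-2$. So none of them is contracted at step $a$ or earlier. By \eqref{Ei}, $E_a\cdot C_j=\Theta_a\cdot C_j$ for $C_j\subset T$. Thus $\Theta_a$ meets $T$ without lying in it, and so $a$ is free. By Lemma~\ref{two}, each $a$ arises from at most two components $T$.
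\end{proof}

In case (I), we can remove the factor $2$.

\begin{lemma} \label{fine}
In case {\rm (I)}, we have $c\leq f+\sum_j\delta_j$, where $j$ runs over the surviving components.
\end{lemma}

\begin{proof}
Here $Y=X$, so every step belongs to $I$. To each model $Z$ between $X$ and $S$ we attach a graph. Its vertices are the components of $C$ not contracted in $Z$, and two of them are joined if their classes in $Z$ intersect positively. Call a connected component of this graph \textit{pure} if none of its vertices survives in $S$. There are $c$ pure components for $X$, and none for $S$.

Consider step $a$. Call the vertices $C_k\neq\Theta_a$ with $C_k\cdot E_a>0$ its \textit{neighbors}. By Lemma~\ref{basic}(i), the step joins the neighbors pairwise, removes $\Theta_a$ if it is a vertex, and changes nothing else. There is at least one neighbor, because $P\cdot E_a>0$, whereas $K\cdot E_a$ and $\Theta_a\cdot E_a$ are negative. So a step which is not free leaves the number of pure components unchanged.

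A free step merges the components which contain its neighbors. By Lemma~\ref{two}, at most two neighbors fail to survive. Hence the number of pure components drops by at most $2$. It drops by $2$ only if the neighbors include two curves $\Theta_i,\Theta_{i'}\subset C$ with $a<i<i'$, and also a surviving component $C_j$. We assign each step with drop $2$ to one such pair $(i',j)$.

For such a step, \eqref{Ei} shows that $\Theta_{i'}$ and $C_j$ are both positive on $E_i$, as well as on $E_a$. Suppose that $q\geq1$ steps are assigned to $(i',j)$. By \eqref{Ei},
$$m_{i'j}\geq\sum_{h<i'}(\Theta_{i'}\cdot E_h)\,m_{hj}.$$
The sum has a positive term for each of these $q$ free steps, and another for a step $i$ which is not free. So $m_{i'j}\geq q+1$, and $q\leq\binom{m_{i'j}}{2}$. By \eqref{data}, there are at most $\sum_j\delta_j$ steps with drop $2$.
\end{proof}

\begin{theorem} \label{main}
Assume that $[\omega]=K_W$. If $X$ is not rational, then
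$$l\leq b^-+25b^+-20b_1+68K_W^2+20.$$
If $X$ is rational, then $l\leq b^-+816K_W^2+8613$.
\end{theorem}

\begin{proof}
By Lemma~\ref{fine}, \eqref{f}, and Proposition~\ref{survive},
\begin{equation} \label{key}
l\leq n+f+\sum_j\delta_j=b^--b_S+2n+\sum_j\delta_j\leq b^-+5b_S+17u.
\end{equation}
By Proposition~\ref{S}, this is at most $b^-+5(4-4b_1+5b^+)+17V$. If $X$ is not rational, then $V=4K_W^2$. If $X$ is rational, then $b_1=0$ and $b^+=1$, and we use \eqref{V}.
\end{proof}

\begin{theorem} \label{main2}
Assume that $b^+=1$, $K_W^2>0$, and $K_W\cdot[\omega]>0$. Then
$$l\leq 2b^-+540\,\frac{(K_W\cdot[\omega])^2}{[\omega]^2}+5733.$$
\end{theorem}

\begin{proof}
By Lemma~\ref{rough}, \eqref{f}, and Propositions~\ref{survive} and~\ref{S},
$$l\leq n+2f=2b^-+3n-2b_S\leq 2b^-+7b_S+\frac{45}{4}u\leq 2b^-+63+\frac{45}{4}V.$$
Now apply \eqref{V} and the bound for $v$ in Proposition~\ref{Y}.
\end{proof}

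\section{Applications and examples} \label{s6}

For coprime integers $0<q<p$, let $B_{p,q}$ be the Milnor fiber of the $\Q$-Gorenstein smoothing of $\frac{1}{p^2}(1,pq-1)$. It is a symplectic rational homology ball, and it retracts onto a Lagrangian pinwheel. Every Lagrangian pinwheel has a neighborhood of this form. Such a neighborhood can be replaced symplectically by a neighborhood of the singular point, and conversely \cite{ES18,ES20}. Both pieces are rational homology balls. So this operation preserves the real cohomology ring, the canonical class, and the class of the symplectic form.

\begin{corollary} \label{pinwheels}
Let $(M,\omega)$ be a closed connected symplectic 4-manifold which contains $l$ pairwise disjoint Lagrangian pinwheels.
\begin{itemize}
\item[(i)] If $[\omega]=K_M$ and $b^+(M)>1$, then $l\leq 365\,b^+(M)+292$.
\item[(ii)] If $[\omega]=K_M$ and $b^+(M)=1$, then $l<16000$.
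\item[(iii)] If $b^+(M)=1$, $K_M^2>0$, and $K_M\cdot[\omega]>0$, then $l\leq 540(K_M\cdot[\omega])^2/[\omega]^2+5749$.
\end{itemize}
\end{corollary}

\begin{proof}
Replace the pinwheels by singular points to obtain $W$. Then
$$K_W^2+b^-=4-4b_1+5b^+\leq 4+5b^+.$$
Theorem~\ref{main} gives $l\leq 68(4+5b^+)+25b^++20$ in (i), and $l\leq 816\cdot9+8613$ in (ii). In (iii), we have $b^-\leq 8$, and we apply Theorem~\ref{main2}.
\end{proof}

\begin{example} \label{product}
The growth in Corollary~\ref{pinwheels}(i) cannot be made sublinear. Let $\Sigma$ be the smooth projective curve $y^4=h(x)$, where $h$ has degree $4k$ and simple roots. It has genus $6k-3$. The automorphism $y\mapsto\sqrt{-1}\,y$ generates a group of order $4$, which acts freely outside of $4k$ fixed points.

Let $W$ be the quotient of $\Sigma\times\Sigma$ by the diagonal action. It has $16k^2$ singular points, all of type $\frac14(1,1)$. A multiple of the product of the hyperbolic metrics makes it canonically polarized. We have $b_1=0$ and $e(W)=4(3k-2)^2+12k^2<48k^2$. Replacing the singular points by copies of $B_{2,1}$, we obtain a manifold $M$ with $[\omega]=K_M$ which contains $16k^2>b_2(M)/3$ disjoint Lagrangian real projective planes.
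\end{example}

The inequality \eqref{BMY} fails in positive characteristic, but our bound has an analogue there.

\begin{theorem} \label{charp}
Let $W$ be a projective klt surface over an algebraically closed field, with $K_W$ ample and Picard number $\rho$. Let $p_g$ be the geometric genus of its minimal resolution $X$. Then $W$ has at most $\rho+60p_g+68K_W^2+44$ singular points if $X$ is not rational, and at most $\rho+816K_W^2+8612$ if $X$ is rational.
\end{theorem}

\begin{proof}
We repeat the proof of case (I), using irreducible algebraic curves and numerical equivalence. The intersection form has positive index $1$, the class $P=L$ is effective, and $b^-$ is replaced by $\rho-1$. Three points need to be checked.

First, consider Lemma~\ref{nonrational}. The surface $X$ is not ruled over a curve of positive genus, since otherwise the nef class $L$ would have degree $-2$ on a fiber. So $K$ is $\Q$-effective if $X$ is not rational.

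Second, Lemma~\ref{rational} uses the effectivity of exceptional classes and Proposition~\ref{known}(iv). Let $X$ be rational with $k=\rho(X)-1\geq 3$, and let $F_0$ be the class of a ruling. Identify the Picard lattice of $X$ with that of a general blow-up of the complex plane at $k$ points, preserving $K$ and sending $F_0$ to $H-A_1$. Take the exceptional classes to be those of this general blow-up. Every exceptional class $A$, and every class $F=H-A_1$ attached to a collection as in Proposition~\ref{known}(iv), is nonnegative on $F_0$. Hence $K-A$ and $K-F$ are not effective, and Riemann--Roch gives $h^0(A)\geq 1$ and $h^0(F)\geq 2$. For the curve $M$, take a moving component of a general member of $|F|$.

Third, we need a bound for $b_S$. If $X$ is rational, then $b_S=9-K_S^2$ as before. In general, Noether's formula and the inequalities $\rho(X)\leq b_2(X)$ and $b_1(X)\leq 2h^1(\O_X)$ give $b_S\leq 9+12p_g-K_S^2$. By \eqref{key} and \eqref{KS}, the number of singular points is at most $\rho-1+5(9+12p_g)+17V$.
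\end{proof}

\begin{example} \label{plane}
The following well-known surfaces show that $K_W^2$ is needed in Theorem~\ref{charp}. Let $q\geq3$ be a prime power, and blow up the $q^2+q+1$ points of $\P^2(\F_q)$. The lines defined over $\F_q$ become $q^2+q+1$ disjoint curves of square $-q$. Contracting them, we obtain a rational klt surface $W$ with $\rho=1$ and $q^2+q+1$ singular points. The degree of $K_W$ on the image of an exceptional curve is $(q+1)(q-2)/q-1>0$. So $K_W$ is ample.
\end{example}

We finish with the case $K_W\cdot[\omega]\leq 0$. Keel and McKernan proved that $\eorb(W)\geq 0$ for a projective surface with quotient singularities and $-K_W$ nef \cite{KM99}. Question 1.4 in \cite{JP26a} asks whether the same holds for symplectic orbifolds with $K_W^2\geq 0$ and $K_W\cdot[\omega]\leq 0$. These numerical conditions cannot replace nefness, even for projective surfaces.

\begin{proposition} \label{negative}
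There are K\"ahler 4-orbifolds with isolated singularities, $K_W^2>0$, and $K_W\cdot[\omega]<0$, for which $\eorb(W)$ is arbitrarily negative.
\end{proposition}

\begin{proof}
Let $\sigma$ be the negative section of the Hirzebruch surface of degree $3k$. In each of $k$ fibers, blow up a point outside $\sigma$, then a general point of the exceptional curve, and then the intersection of the two exceptional curves. The fiber becomes a chain with self-intersections $-1,-3,-1,-2$, in which only the first curve meets $\sigma$.

Contract $\sigma$ and the $2k$ curves of square $-3$ or $-2$ in these fibers. We obtain a projective surface $W$ with one point $\frac{1}{3k}(1,1)$, $k$ points $\frac13(1,1)$, and $k$ points $\frac12(1,1)$. We have $e(W)=3+k$, and so
$$\eorb(W)=2+\frac{1}{3k}-\frac k6,\qquad K_W^2=8-3k+\frac{(3k-2)^2}{3k}+\frac k3=\frac k3+4+\frac{4}{3k}.$$
The class $\phi^*K_W$ has degree $-2+(3k-2)/3k<0$ on a general fiber. As it has positive square, it lies in $-\mathcal P$. Hence $K_W\cdot[\omega]<0$ for every orbifold K\"ahler form $\omega$. Finally, $\eorb(W)$ is negative for $k\geq 13$, and it tends to $-\infty$.
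\end{proof}

\begin{thebibliography}{KNS89}

\bibitem[A94]{A94} V. Alexeev, \emph{Boundedness and $K^2$ for log surfaces}, Internat. J. Math. 5 (1994).

\bibitem[AM04]{AM04} V. Alexeev and S. Mori, \emph{Bounding singular surfaces of general type}, in: Algebra, arithmetic and geometry with applications, Springer, 2004.

\bibitem[BCK12]{BCK12} T. Bauer, M. Caib\u{a}r, and G. Kennedy, \emph{Zariski decomposition: a new (old) chapter of linear algebra}, Amer. Math. Monthly 119 (2012).

\bibitem[CFM08]{CFM08} G. Cavalcanti, M. Fern\'andez, and V. Mu\~noz, \emph{Symplectic resolutions, Lefschetz property and formality}, Adv. Math. 218 (2008).

\bibitem[ES18]{ES18} J. D. Evans and I. Smith, \emph{Markov numbers and Lagrangian cell complexes in the complex projective plane}, Geom. Topol. 22 (2018).

\bibitem[ES20]{ES20} J. D. Evans and I. Smith, \emph{Bounds on Wahl singularities from symplectic topology}, Algebr. Geom. 7 (2020).

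\bibitem[FRU23]{FRU23} F. Figueroa, J. Rana, and G. Urz\'ua, \emph{Optimal bounds for many T-singularities in stable surfaces}, arXiv preprint, 2023.

\bibitem[JP26a]{JP26a} W. Jo and J. Park, \emph{Topology of symplectic 4-orbifolds with vanishing canonical class}, arXiv:2611.36363.

\bibitem[JP26b]{JP26b} W. Jo and J. Park, \emph{Symplectic $\Q$-homology projective planes with rational double points}, arXiv:2611.36352.

\bibitem[KM99]{KM99} S. Keel and J. McKernan, \emph{Rational curves on quasi-projective surfaces}, Mem. Amer. Math. Soc. 140 (1999).

\bibitem[KNS89]{KNS89} R. Kobayashi, S. Nakamura, and F. Sakai, \emph{A numerical characterization of ball quotients for normal surfaces with branch loci}, Proc. Japan Acad. Ser. A 65 (1989).

\bibitem[K08]{K08} J. Koll\'ar, \emph{Is there a topological Bogomolov--Miyaoka--Yau inequality?}, Pure Appl. Math. Q. 4 (2008).

\bibitem[LL01]{LL01} T.-J. Li and A.-K. Liu, \emph{Uniqueness of symplectic canonical class, surface cone and symplectic cone of 4-manifolds with $b^+=1$}, J. Differential Geom. 58 (2001).

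\bibitem[L96]{L96} A.-K. Liu, \emph{Some new applications of general wall crossing formula, Gompf's conjecture and its applications}, Math. Res. Lett. 3 (1996).

\bibitem[LX21]{LX21} J. Liu and L. Xie, \emph{Number of singular points on projective surfaces}, arXiv:2103.04522.

\bibitem[Mc90]{Mc90} D. McDuff, \emph{The structure of rational and ruled symplectic 4-manifolds}, J. Amer. Math. Soc. 3 (1990).

\bibitem[MS12]{MS12} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, second edition, Amer. Math. Soc., 2012.

\bibitem[Mi84]{Mi84} Y. Miyaoka, \emph{The maximal number of quotient singularities on surfaces with given numerical invariants}, Math. Ann. 268 (1984).

\bibitem[R17]{R17} J. Rana, \emph{A boundary divisor in the moduli spaces of stable quintic surfaces}, Internat. J. Math. 28 (2017).

\bibitem[RU19]{RU19} J. Rana and G. Urz\'ua, \emph{Optimal bounds for T-singularities in stable surfaces}, Adv. Math. 345 (2019).

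\bibitem[T96]{T96} C. H. Taubes, \emph{SW $\Rightarrow$ Gr: from the Seiberg--Witten equations to pseudo-holomorphic curves}, J. Amer. Math. Soc. 9 (1996).

\end{thebibliography}

\end{document}
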